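# Bounded independence complexes of all powers of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamaszek determined the homotopy type of the clique complex of every power $C_n^r$ of a cycle. This is the case $d=2$ of the complex of vertex sets containing no independent set of size $d$. We determine the homotopy type of that complex, and of its Alexander dual, the total $d$-cut complex, for all $n$, $r$ and $d$. More generally, we compute every stage of the filtration of a finite family of circular arcs by fractional packing number. On the whole circle the corresponding complexes are homotopy equivalent to spheres $S^{2\gamma-1}$, where $\gamma$ is the genus of a numerical semigroup. The main tool is a Gysin-type exact sequence relating consecutive stages of the filtration.

## 1. Introduction

The graph $C_n^r$ has vertex set $\mathbb Z/n$, with two vertices adjacent when their cyclic distance is at most $r$. For a graph $G$ on $V$ and $d\ge2$, the *bounded independence complex* [KL] and the *total cut complex* [B+] are
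$$BI_d(G)=\{\sigma\subseteq V:\alpha(G[\sigma])<d\},\qquad TC_d(G)=\{\sigma\subseteq V:\alpha(G-\sigma)\ge d\},$$
where $\alpha$ is the independence number. The second is usually written $\Delta^t_d(G)$. The two complexes are Alexander dual, and $BI_2(G)$ is the clique complex of $G$.

### Previous results

Adamaszek [A] proved that, for $0\le r<n/2$,
$$BI_2(C_n^r)\simeq\begin{cases}\bigvee^{n-2r-1}S^{2l}&\text{if } \frac rn=\frac l{2l+1},\\[2pt] S^{2l+1}&\text{if }\frac l{2l+1}<\frac rn<\frac{l+1}{2l+3}.\end{cases}$$
Adamaszek, Adams, Frick, Peterson and Previte-Johnson [A+] extended this to nerves and clique complexes of arbitrary finite families of arcs. Adamaszek and Adams [AA] extended it to the Vietoris–Rips complexes of the circle.

For general $d$, Bayer et al. [B+] computed $TC_d(C_n)$ and conjectured the answer for $r=2$. Shen et al. [S+] proved some cases with $r=2$, and Chauhan, Shukla and Vinayak [CSV] computed $TC_2(C_n^r)$ for $n=2r+2$ and for $n\ge3r+1$.

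The strongest results I know are due to Carnero Bravo [C]. He completed the computation of $TC_2(C_n^r)$, and for $d\ge3$ he determined both complexes when $r=2$ or $n\ge(2d-1)r+1$. In the latter range they are homotopy equivalent to $S^{2d-3}$ and $S^{n-2d}$.

If $n<d(r+1)$, then $BI_d$ is a simplex and $TC_d$ is void. The case $n=d(r+1)$ is elementary. This leaves the range
$$d\ge3,\qquad r\ge3,\qquad d(r+1)<n\le(2d-1)r.$$

### New results

We regard the complex $\{\emptyset\}$ as $S^{-1}$. A wedge of no spheres is a point.

**Theorem A.** *Let $d\ge2$, $r\ge1$ and $n\ge d(r+1)$. Put*
$$g=\gcd(n,r),\qquad N=\sum_{j=1}^{d-1}\Big\lceil\frac{jr}{n-dr}\Big\rceil,\qquad t=\Big\lfloor\frac{(d-1)g}{n-dr}\Big\rfloor .$$
*Then*
$$BI_d(C_n^r)\simeq\bigvee^{\binom{g-1}{t}}S^{2N+t-1},\qquad TC_d(C_n^r)\simeq\bigvee^{\binom{g-1}{t}}S^{n-2N-t-2}.$$

For $d=2$ the first formula is Adamaszek's theorem. For $d=3$ and $r=6$ it gives:

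| $n$ | 21 | 22 | 23 | 24 | 25–29 | 30 | $\ge31$ |
|---|---|---|---|---|---|---|---|
| $BI_3(C_n^6)$ | $S^{13}$ | $S^{10}$ | $S^9$ | $\bigvee^{10}S^7$ | $S^5$ | $\bigvee^5S^4$ | $S^3$ |

We deduce Theorem A from a result in which $d$ becomes a real parameter. An *arc* is the image in $\mathbb R/\mathbb Z$ of an open interval of length in $(0,1]$. Its *lifts* are the integer translates of that interval.

Let $\mathcal A=(I_v)_{v\in V}$ be a finite nonempty family of arcs. For $\sigma\subseteq V$, the *fractional packing number* $\nu^*(\sigma)$ is the maximum of $\sum_{v\in\sigma}w_v$ over weights $w_v\ge0$ such that the arcs through any one point have total weight at most $1$. For $x>0$ put
$$K_{<x}(\mathcal A)=\{\sigma:\nu^*(\sigma)<x\},\qquad K_{\le x}(\mathcal A)=\{\sigma:\nu^*(\sigma)\le x\}.$$
Complexes of this kind appear, for general hypergraphs, in [AHJ].

By Lemma 1 below, for an integer $d$ the complex $K_{<d}$ is $BI_d$ of the intersection graph, and $K_{\le d}$ consists of the subfamilies that can be pierced by $d$ points. In particular $K_{\le1}$ is the nerve.

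For $0\le r<n$, let $\mathcal A_{n,r}$ be the family $I_v=(\frac vn,\frac{v+r+1}n)$, $v\in\mathbb Z/n$. Its intersection graph is $C_n^r$. For $m\ge1$ put
$$x_m=\frac m{\lfloor mr/n\rfloor+1},$$
and call $m$ *singular* if $n\mid mr$.

**Theorem B.** *Let $0\le r<n$, $g=\gcd(n,r)$, and $x>0$ with $rx<n$. Among the finitely many $m\ge1$ with $x_m<x$, let $t$ be the number of singular ones and $N$ the number of the others. Then*
$$K_{<x}(\mathcal A_{n,r})\simeq\bigvee^{\binom{g-1}t}S^{2N+t-1}.$$
*The same holds for $K_{\le x}$, counting the $m$ with $x_m\le x$.*

For $rx\ge n$ both complexes are full simplices. The cases $K_{<2}$ and $K_{\le1}$ of Theorem B are the computations of [A] and [A+]. Our proof uses neither.

**Theorem C.** *For every finite nonempty family $\mathcal A$ of arcs there are $0\le r<n\le|V|$ such that $K_{<x}(\mathcal A)\simeq K_{<x}(\mathcal A_{n,r})$ for all $x>0$. For every circular-arc graph $G$ and $d\ge2$, each of $BI_d(G)$ and $TC_d(G)$ is void, contractible, or homotopy equivalent to a wedge of spheres of one dimension.*

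Finally, for $0<\ell<1$ and $1<x<1/\ell$, let $K(\ell,x)$ be the complex of finite sets $\sigma\subset\mathbb R/\mathbb Z$ for which the arcs $(w,w+\ell)$, $w\in\sigma$, have $\nu^*<x$. For an integer $x=d$, its faces are the finite sets containing no $d$ points at pairwise distance at least $\ell$. Thus $K(\ell,2)$ is the open Vietoris–Rips complex computed in [AA].

Call $m\ge1$ a *gap* if $[m\ell,m/x]$ contains no integer. The non-gaps, together with $0$, form a numerical semigroup. Its genus $\gamma(\ell,x)$ is the number of gaps.

**Theorem D.** *We have $K(\ell,x)\simeq S^{2\gamma(\ell,x)-1}$. If $\ell\le\ell'$, $x\le x'<1/\ell'$ and $\gamma(\ell,x)=\gamma(\ell',x')$, then the inclusion $K(\ell,x)\subseteq K(\ell',x')$ is a homotopy equivalence.*

### Method

For a rational $x$ we attach to each $\sigma$ a space $Y(\sigma)$. Up to homotopy it is empty, a finite set, or a circle, according as $\nu^*(\sigma)$ is less than, equal to, or greater than $x$. Taking formal barycenters turns these three cases into the empty set, a point, and an odd sphere. This yields an exact sequence comparing $K_{<x}$ with $K_{\le x}$, whose third term can be computed by counting.

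The use of rotation numbers and periodic orbits follows [AA] and [AAM]. The reduction in Section 7 adapts that of [A+].

## 2. The greedy map

Fix a finite family of arcs. For nonempty $\sigma\subseteq V$ define $F=F_\sigma:\mathbb R\to\mathbb R$ by
$$F(y)=\min\{b:(a,b)\text{ is a lift of an arc of }\sigma,\ a\ge y\}.$$
This step function is nondecreasing, with $F(y)>y$ and $F(y+1)=F(y)+1$. For each $y$ we have $F(y-\varepsilon)=F(y)$ for all small $\varepsilon>0$.

The following facts are essentially classical.

**Lemma 1.** *Let $\sigma\ne\emptyset$.*

(a) *For every $y$, $\lim_j F^j(y)/j=1/\nu^*(\sigma)$.*

(b) *Let $p,q\ge1$ be integers and $\Phi=F^q-p$. If $\nu^*(\sigma)<q/p$, then $\Phi(y)>y$ for all $y$. If $\nu^*(\sigma)>q/p$, then $\Phi(y)<y$ for all $y$. If $\nu^*(\sigma)=q/p$, then $\Phi$ has a fixed point.*

(c) *The largest number of pairwise disjoint arcs in $\sigma$ is $\lfloor\nu^*(\sigma)\rfloor$. The least number of points piercing $\sigma$ is $\lceil\nu^*(\sigma)\rceil$.*

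*Proof.* (a) The map $F$ takes finitely many values modulo $1$. So there are integers $P,Q\ge1$ and a sequence $(y_i)_{i\in\mathbb Z}$ with $y_{i+1}=F(y_i)$ and $y_{i+Q}=y_i+P$. By monotonicity the limit is $P/Q$ for every $y$.

For $0\le i<Q$, choose a lift inside $(y_i,y_{i+1})$ and add weight $1/P$ to its arc. These lifts are disjoint, and each point of the circle has $P$ preimages in $[y_0,y_0+P)$. Hence the weights are feasible and $\nu^*\ge Q/P$.

If a lift $(a,b)$ has $y_i\le a<y_{i+1}$, then $b\ge y_{i+1}$. So for a small fixed $\varepsilon>0$, every lift contains one of the points $y_i-\varepsilon$. The lifts of one arc are disjoint and form $P$ classes modulo $P\mathbb Z$. Each arc therefore contains the image of $y_i-\varepsilon$ for at least $P$ indices $0\le i<Q$. Summing the constraints at these $Q$ points gives $P\nu^*\le Q$.

(b) If $\Phi(y)\le y$ for some $y$, iteration and (a) give $\nu^*\ge q/p$. Likewise $\Phi(y)\ge y$ gives $\nu^*\le q/p$. If $q/p=Q/P$, then $\Phi^Q(y_0)=y_0$, and monotonicity forces $\Phi(y_0)=y_0$.

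(c) There are $d$ disjoint arcs if and only if $F^d(y)\le y+1$ for some $y$. By (b), this is equivalent to $\nu^*\ge d$.

Piercing clearly requires at least $\nu^*$ points. If $\nu^*\le d$, then $F^d(y)\ge y+1$ for some $y$. As in (a), the points $F^i(y)-\varepsilon$, $1\le i\le d$, then pierce $\sigma$. ∎

## 3. Spaces of periodic subdivisions

Fix $x=q/p$ with $p,q$ coprime positive integers. Let
$$\widetilde Y=\{(y_i)_{i\in\mathbb Z}: y_i\le y_{i+1},\ y_{i+q}=y_i+p\},$$
a convex polyhedron in $\mathbb R^q$. The group $\Gamma=\mathbb Z^2/\mathbb Z(q,-p)$ acts affinely by $(j,s)\cdot(y_i)=(y_{i+j}+s)$.

This action adds $jp+sq$ to the proper function $y_0+\dots+y_{q-1}$, and $(j,s)\mapsto jp+sq$ is an isomorphism $\Gamma\cong\mathbb Z$. So the action is free, properly discontinuous and cocompact. The quotient $Y=\widetilde Y/\Gamma$ is a compact polyhedron homotopy equivalent to $S^1$.

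The *blocks* of $y$ are the $q$ sets
$$J_i(y)=\{v\in V:\text{some lift of }I_v\text{ lies in }(y_i,y_{i+1})\},\qquad i\in\mathbb Z/q.$$
The action of $\Gamma$ only permutes them. For $\sigma\subseteq V$ let
$$Y(\sigma)=\{y\in Y:\sigma\text{ meets every block of }y\}.$$
This is a compact subpolyhedron which grows with $\sigma$, and $Y(\emptyset)=\emptyset$. For $\sigma\ne\emptyset$, its preimage $\widetilde Y(\sigma)$ is defined by $y_{i+1}\ge F_\sigma(y_i)$ for all $i$.

**Lemma 2.**

(a) *If $\nu^*(\sigma)<x$, then $Y(\sigma)=\emptyset$.*

(b) *If $\nu^*(\sigma)>x$, then $Y(\sigma)\hookrightarrow Y$ is a homotopy equivalence.*

(c) *If $\nu^*(\sigma)=x$, then $Y(\sigma)$ has a finite number $c(\sigma)\ge1$ of components, all contractible. If all arcs have length $\ell$, then $c(\sigma)(p-q\ell)<1$. For the family $\mathcal A_{n,r}$ we have $c(\sigma)(pn-qr)\le n$.*

*Proof.* Assume $\sigma\neq\emptyset$ and put $\Phi=F^q-p$. The map $y\mapsto y_0$ sends $\widetilde Y(\sigma)$ onto $\Omega=\{z:\Phi(z)\le z\}$.

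The fibre over $z\in\Omega$ is a compact polyhedron. It is contractible: slide $y_1$ down to $F(z)$, then $y_2$ down to $F^2(z)$, and so on up to $y_{q-1}$. Monotonicity of $F$ preserves the constraints throughout.

A proper surjection of locally compact polyhedra whose fibres are contractible polyhedra is a homotopy equivalence [Sm]. Hence $\widetilde Y(\sigma)\to\Omega$ is one.

In case (a), $\Omega=\emptyset$ by Lemma 1. In case (b), $\Omega=\mathbb R$. Then $\widetilde Y(\sigma)$ and $\widetilde Y$ are both contractible with free $\Gamma$-action, which proves (b).

In case (c), the fixed set of $\Phi$ is nonempty, discrete and $\mathbb Z$-invariant. Recall that $\Phi(z-\varepsilon)=\Phi(z)$ for small $\varepsilon>0$. So $\Phi(z)=z$ implies $z-\varepsilon\notin\Omega$, while $\Phi(z)<z$ implies $z-\varepsilon\in\Omega$. The components of $\Omega$ are therefore compact intervals, possibly points. Each contains exactly one fixed point, namely its left end. Consequently each component of $\widetilde Y(\sigma)$ is compact and contractible, and contains exactly one sequence with $y_{i+1}=F(y_i)$ for all $i$.

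List the fixed points increasingly as $(z_h)_{h\in\mathbb Z}$, with $z_{h+m}=z_h+1$. The map $F$ preserves this set, and $F^q$ acts on it by translation. So $F$ restricts to an increasing bijection, say $F(z_h)=z_{h+a}$. From $qa=pm$ we get $(a,m)=(cp,cq)$ for an integer $c\ge1$.

The group $\Gamma$ acts on the sequences $(z_{h+ia})_i$ by $h\mapsto h+c(jp+sq)$. This action is free and has $c$ orbits. Thus $Y(\sigma)$ has $c$ components, all contractible.

Suppose all arcs have length $\ell$. Then $(z_{h+a}-\ell,z_{h+a})$ is a lift of an arc of $\sigma$. Since $F(z_{h+1})>z_{h+a}$, its left end is smaller than $z_{h+1}$, so
$$z_{h+a}-z_{h+1}<\ell .$$
Summing over $0\le h<m$ gives $a-1<m\ell$, that is, $c(p-q\ell)<1$.

For $\mathcal A_{n,r}$, all $z_h$ lie in $\frac1n\mathbb Z$, so each difference is at most $r/n$. This gives $a-1\le mr/n$, that is, $c(pn-qr)\le n$. ∎

## 4. An exact sequence

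### Barycenter spaces

For a compact polyhedron $P$, let $B_k(P)$ be the space of probability measures on $P$ supported on at most $k$ points, with the weak topology. Put $B_0(P)=\emptyset$. We need three facts.

1. The functor $B_k$ preserves homotopies. In particular, if $P$ has $c$ components, all contractible, with $1\le c\le k$, then $B_k(P)\simeq\Delta^{c-1}$ is contractible.
2. $B_k(S^1)\simeq S^{2k-1}$; see [KK].
3. $B_k(P)$ has a finite triangulation in which any finitely many prescribed subspaces $B_j(P')$, with $j\le k$ and $P'\subseteq P$ a compact subpolyhedron, are subcomplexes.

For (3), embed $P$ piecewise linearly in a Euclidean space and send each measure to its moments of degree at most $2k$. This embeds $B_k(P)$, because polynomials of that degree interpolate arbitrary values at $2k$ points. The image of $B_j(P')$ is a polynomial image of $(P')^j\times\Delta^{j-1}$, hence compact and semialgebraic. The semialgebraic triangulation theorem [BCR, Theorem 9.2.1] gives the claim.

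### Diagrams

Order $V$. A *diagram* $M$ is a functor from the poset of subsets of $V$ to nonnegatively graded chain complexes. Define a cochain complex $T(M)=\bigoplus_\sigma M(\sigma)$ by placing $M_i(\sigma)$ in degree $|\sigma|-1-i$. Its differential on $M(\sigma)$ is
$$(-1)^{|\sigma|}\partial+\sum_{v\notin\sigma}(-1)^{|\{u\in\sigma:u<v\}|}M(\sigma\subset\sigma\cup v).$$
The functor $T$ is exact. Filtering by $|\sigma|$ shows that it takes objectwise quasi-isomorphisms to quasi-isomorphisms.

For a simplicial complex $K$ on $V$, let $\mathbb Z_K$ be the diagram equal to $\mathbb Z$ in degree $0$ on the faces of $K$, with identity maps between them, and equal to zero elsewhere. Then $T(\mathbb Z_K)$ is the reduced cochain complex of $K$.

### The sequence

Keep $x=q/p$, and fix $k\ge1$ such that
$$c(\sigma)\le k\quad\text{whenever }\nu^*(\sigma)=x.\tag{1}$$
Put $B=B_k(Y)$ and $B(\sigma)=B_k(Y(\sigma))$. Let $M(\sigma)=C_*(B,B(\sigma))$ be the relative singular chain complex, and let $R^j=H^j(T(M))$. All coefficients are integers.

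**Proposition 3.** *There is a long exact sequence*
$$\cdots\to\widetilde H^{j+2k-1}(K_{\le x})\to R^j\to\widetilde H^j(K_{<x})\xrightarrow{\ \delta\ }\widetilde H^{j+2k}(K_{\le x})\to R^{j+1}\to\cdots$$

*Proof.* We have $B\simeq S^{2k-1}$. By Lemma 2 and condition (1):

- if $\nu^*(\sigma)<x$, then $B(\sigma)$ is empty;
- if $\nu^*(\sigma)=x$, then $B(\sigma)$ is contractible;
- if $\nu^*(\sigma)>x$, then $B(\sigma)\hookrightarrow B$ is a homotopy equivalence.

In each case $H_i(B)\to H_i(B,B(\sigma))$ is onto. So, as diagrams,
$$H_0M=\mathbb Z_{K_{<x}},\qquad H_{2k-1}M=\mathbb Z_{K_{\le x}},$$
and all other homology vanishes.

The kernel $M'$ of the surjection $M\to H_0M$ has homology only in degree $2k-1$. Canonical truncation connects it by quasi-isomorphisms to $\mathbb Z_{K_{\le x}}$ placed in that degree. Thus $H^j(T(M'))=\widetilde H^{j+2k-1}(K_{\le x})$. Now apply $T$ to $0\to M'\to M\to H_0M\to0$. ∎

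**Naturality.** Suppose $\mathcal A^+=(I_v^+)_{v\in V^+}$ has $V\subseteq V^+$ and $I_v\subseteq I_v^+$ for $v\in V$, and satisfies (1) with the same $x$ and $k$. Then $Y^+(\sigma)\subseteq Y(\sigma)$ for $\sigma\subseteq V$. Discard the summands with $\sigma\not\subseteq V$ and use these inclusions on the others. This gives a cochain map $T(M^+)\to T(M)$ compatible with the proof above. Hence $\delta$ commutes with restriction from the complexes of $\mathcal A^+$ to those of $\mathcal A$.

### Computing $R$

The *blocks* of $\mu\in B$ are the blocks of the points in its support, listed with multiplicity. We have $\mu\in B(\sigma)$ exactly when $\sigma$ meets all of them. Put
$$L_\mu=\{\sigma\subseteq V:\sigma\text{ misses some block of }\mu\}.$$
Call $\mu$ *exceptional* if its blocks are all nonempty and cover $V$.

If $\mu$ is not exceptional, then $L_\mu$ is contractible. Indeed, it is the full simplex if a block is empty, and it is a cone with apex $v$ if $v$ lies in no block.

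**Lemma 4.** *Suppose the exceptional measures are exactly those whose support is one of $b\ge0$ given $k$-element subsets of $Y$. Suppose also that for each of these subsets the $m=kq$ blocks partition $V$. Then $R^{m-k-1}\cong\mathbb Z^b$, and all other $R^j$ vanish.*

*Proof.* Let $S$ range over the $b$ subsets. Triangulate $B$ so that all $B(\sigma)$, $B_k(S)$ and $B_{k-1}(S)$ are subcomplexes, and replace singular chains by simplicial chains. Then $M(\sigma)$ has a basis of the simplices not in $B(\sigma)$, and $L_\mu$ is constant on each open simplex.

For subcomplexes $Q\subseteq P\subseteq B$, let $M_{P,Q}$ be the subquotient of $M$ spanned by the simplices in $P$ but not in $Q$. Adding one simplex at a time filters $M_{P,Q}$ with quotients that are shifts of diagrams $\mathbb Z_{L_\mu}$, $\mu\in P\setminus Q$. So $T(M_{P,Q})$ is acyclic if $P\setminus Q$ contains no exceptional measure.

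Now take $P=\bigcup_SB_k(S)$ and $Q=\bigcup_SB_{k-1}(S)$. The exceptional set is $P\setminus Q$. Thus $T(M_{B,P})$ and $T(M_{Q,\emptyset})$ are acyclic, and $R^*=H^*(T(M_{P,Q}))$. Moreover,
$$M_{P,Q}=\bigoplus_S C_*(B_k(S),B_{k-1}(S))\otimes\mathbb Z_{L_S},$$
where $L_S=L_\mu$ for any $\mu$ with support $S$.

The pair $(B_k(S),B_{k-1}(S))$ is a $(k-1)$-simplex and its boundary. The complex $L_S$ is the union of the $m$ simplices complementary to the blocks. As the blocks are nonempty and partition $V$, the nerve theorem gives $L_S\simeq S^{m-2}$. For $m=1$ this holds directly, since $L_S=\{\emptyset\}$. Each $S$ therefore contributes one copy of $\mathbb Z$, in degree $(m-2)-(k-1)$. ∎

## 5. Proof of Theorem B

We work with $\mathcal A_{n,r}$. Since $K_{\le x}=K_{<x+\varepsilon}$ for small $\varepsilon>0$, the two statements of the theorem follow from the one for $K_{<x}$.

### Walls

Let $x=q/p$ be in lowest terms with $rx<n$, and put
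$$k=\Big\lfloor\frac n{pn-qr}\Big\rfloor.$$
The equation $x_m=x$ means that $m=jq$ and $\lfloor jqr/n\rfloor=jp-1$ for some $j\ge1$. As $qr<pn$, the second condition is equivalent to $j(pn-qr)\le n$. So the solutions are $m=q,2q,\dots,kq$. A solution $jq$ is singular exactly when $j(pn-qr)=n$.

Call $x$ a *wall* if $k\ge1$. Call the wall *singular* if $k(pn-qr)=n$, and *regular* otherwise. By Lemma 2(c), condition (1) holds at each wall. By the same lemma, every positive value $x$ of $\nu^*$ with $rx<n$ is a wall. So the complexes change only at walls.

The singular integers are $m=tn/g$ for $t\ge1$. Their walls $tn/(tr+g)$ strictly increase with $t$.

The first wall is $x_1=1$, and $K_{<1}=\{\emptyset\}$. The $g$-th singular wall is $n/(r+1)$. There $K_{\le x}$ is the full simplex, because $F(y)\ge y+(r+1)/n$ gives $\nu^*(V)\le n/(r+1)$. The theorem therefore holds beyond that wall, and we consider only the finitely many walls $x\le n/(r+1)$.

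**Lemma 5.** *At a regular wall, $R^*=0$. At the $t$-th singular wall, $R^*$ is free of rank $\binom gt$ and concentrated in degree $m-k-1$, where $m=kq=tn/g$.*

*Proof.* For $y\in\widetilde Y$ write $u_i=ny_i$. The block $J_i(y)$ consists of the residues of the integers in $[u_i,u_{i+1}-r-1]$. If there are any such integers, there are at most $u_{i+1}-u_i-r$ of them, with equality only if $u_i,u_{i+1}\in\mathbb Z$.

Suppose $\mu$ is exceptional, with $j\le k$ points in its support. Summing over its blocks gives
$$n\le j(pn-qr)\le k(pn-qr)\le n.$$
So the wall is singular, $j=k$, all the $u_i$ are integers, and the $m$ blocks partition $\mathbb Z/n$ into cyclic intervals. By Lemma 4, it remains to count the possible supports at a singular wall.

Lift such a partition to a partition of $\mathbb Z$ into intervals. Let $E=\{e_h\}_{h\in\mathbb Z}$ be the set of their left ends, listed increasingly, so that $e_{h+m}=e_h+n$. If $u_i=e_h$, then $u_{i+1}=e_{h+1}+r$. Hence $E+r\subseteq E$, and $E+r=E$ by periodicity.

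Translation by $r$ then shifts indices by $mr/n=kp-1$. So every point of the support has the form
$$u_i=e_{h+ikp}\qquad(i\in\mathbb Z)$$
for some $h$. The group $\Gamma$ changes $h$ by arbitrary multiples of $k$. These sequences therefore define exactly $k$ points of $Y$, and the support consists of all of them.

Conversely, let $E\subseteq\mathbb Z$ be invariant under translation by $n$ and by $r$, with $m$ elements modulo $n$. The displayed formula defines $k$ points of $Y$. Their blocks are the intervals $[e_{h'},e_{h'+1}-1]$ with $h'=h+ikp$, $0\le h<k$, $0\le i<q$. These $h'$ run through all residues modulo $m$, so the blocks partition $\mathbb Z/n$, with set of left ends $E$.

The exceptional supports thus correspond bijectively to such sets $E$. These are the unions of $t$ residue classes modulo $g$, and there are $\binom gt$ of them. ∎

At a wall, let $D_-$ and $D_+$ be the dimensions that Theorem B predicts for $K_{<x}$ and $K_{\le x}$.

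**Lemma 6.** *At a regular wall, $D_+=D_-+2k$. At a singular wall, $D_+=D_-+2k-1$ and $D_-=m-k-1$, where $m=kq$.*

*Proof.* A regular wall adds $k$ nonsingular integers to the count. A singular wall adds $k-1$ nonsingular integers and one singular integer. This gives the two differences.

At the $t$-th singular wall, put $l=mr/n=kp-1$. Consider the triangle with vertices $(0,0)$, $(0,-1)$, $(m,l)$. Its area is $m/2$, and its boundary contains
$$1+\gcd(m,l)+\gcd(m,l+1)=1+t+k$$
lattice points.

Its interior lattice points are the $(m',l')$ with $m'\ge1$ and $m'/x-1<l'<m'r/n$. As $r/n<1/x$, these conditions say exactly that $m'$ is nonsingular, $l'=\lfloor m'r/n\rfloor$ and $x_{m'}<x$. Their number is therefore the value $N$ belonging to $K_{<x}$.

Pick's theorem gives $m=2N+t+k-1$. Hence $D_-=2N+(t-1)-1=m-k-1$. ∎

### Cohomology

At each wall put
$$U_-^i=\widetilde H^{D_-+i}(K_{<x}),\qquad U_+^i=\widetilde H^{D_++i}(K_{\le x}).$$
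The groups $U_+^*$ at one wall are the groups $U_-^*$ at the next. Proposition 3 and Lemmas 5 and 6 give $U_-^i\cong U_+^i$ at a regular wall. At the $t$-th singular wall they give an exact sequence
$$\cdots\to U_-^{i-1}\to U_+^i\to R^{D_-+i}\to U_-^i\to U_+^{i+1}\to\cdots,$$
in which $R^{D_-+i}$ is $\mathbb Z^{\binom gt}$ for $i=0$ and is zero otherwise.

At the first wall, $U_-^*$ is $\mathbb Z$ in degree $0$. Induction upward through the walls shows that $U_\pm^i=0$ for all $i<0$.

At the last wall, $U_+^*=0$. Induction downward shows that $U_\pm^i=0$ for all $i>0$.

The sequence at the $t$-th singular wall thus reduces to
$$0\to U_+^0\to\mathbb Z^{\binom gt}\to U_-^0\to0.$$
So $U_+^0$ is free, and by induction its rank is $\binom gt-\binom{g-1}{t-1}=\binom{g-1}t$. By the universal coefficient theorem, every $K_{<x}$ has the integral homology claimed in Theorem B.

### Homotopy type

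We use the standard fact that a simply connected complex whose reduced homology is free and concentrated in one degree is homotopy equivalent to a wedge of spheres.

**Lemma 7.** *Let $W\subset\mathbb R/\mathbb Z$ be finite, and suppose the arcs $(w,w+\ell)$, $w\in W$, cover the circle. For $x>1$, their complex $K_{<x}$ is connected and has cyclic fundamental group.*

*Proof.* Arcs of cyclically consecutive points of $W$ meet. If $|W|\le2$, the complex is a simplex. Otherwise the consecutive pairs form a cycle $C$ through all the vertices. It suffices to deform each edge $uv$ into $C$, fixing its ends.

If the arcs of $u$ and $v$ meet, we may assume $v\in[u,u+\ell)$. The arcs of all points of $W\cap[u,v]$ then have a common point. So these points span a simplex, which contains both $uv$ and a path in $C$ from $u$ to $v$.

If the two arcs are disjoint, then $x>2$. Every triple $\{w,w',v\}$ with $w,w'$ consecutive can be pierced by two points, so it is a face. These triangles deform $uv$ into $C$. ∎

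We now finish the proof of Theorem B. For $x\le1$ the complex is $\{\emptyset\}$. For $r=0$ we have $\nu^*(\sigma)=|\sigma|$, so the complex is a skeleton of a simplex and the formula is standard.

Let $r\ge1$ and $x>1$. The integer $m=1$ is nonsingular, so $N\ge1$. If $2N+t-1\ge2$, then $H_1=0$. Lemma 7 shows that the complex is simply connected, and the theorem follows.

Otherwise $N=1$ and $t=0$. The only wall below $x$ is $1$, so $K_{<x}=K_{\le1}$ is the nerve. Also $x_2\ne1$, which means $2r<n$. All nonempty intersections of the arcs are then intervals, and the arcs cover the circle. The nerve theorem gives $K_{<x}\simeq S^1$. ∎

## 6. Proof of Theorem A

By Lemma 1(c), $BI_d(C_n^r)=K_{<d}(\mathcal A_{n,r})$. We evaluate the two counts in Theorem B.

As in the proof of Lemma 6, the nonsingular $m$ with $x_m<d$ correspond to the integer pairs $(m,l)$ with
$$m\ge1,\qquad ln<mr,\qquad m<d(l+1).$$
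Writing $m=dl+j$, these conditions become
$$1\le j\le d-1,\qquad 0\le l<\frac{jr}{n-dr}.$$
This gives the stated $N$.

The $s$-th singular wall $sn/(sr+g)$ is less than $d$ exactly when the integer $s(n-dr)/g$ is at most $d-1$. This gives the stated $t$, and proves the formula for $BI_d$.

Alexander duality, $\widetilde H_i(TC_d)\cong\widetilde H^{n-i-3}(BI_d)$, gives the homology of $TC_d$. It remains to show that $TC_d$ is simply connected or homotopy equivalent to a sphere. The following four cases cover all $n\ge d(r+1)$.

- **$n>3d$.** Each vertex lies in $d$ of the $n$ rotations of a fixed independent $d$-set. So any three vertices miss some rotation. Thus $TC_d$ contains the full $2$-skeleton and is simply connected.
- **$r=1$ and $n\ge2d+2$.** Deleting three vertices leaves a forest on at least $2d-1$ vertices, which has an independent $d$-set. Again $TC_d$ contains the full $2$-skeleton.
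- **$n=d(r+1)$.** The independent $d$-sets are the residue classes modulo $r+1$. Their complements have nerve $\partial\Delta^r$, so $TC_d\simeq S^{r-1}$.
- **$r=1$ and $n=2d+1$.** The independent $d$-sets are $\{v,v+2,\dots,v+2d-2\}$. After dividing by $2$ modulo $n$, the facets of $TC_d$ become the sets of $d+1$ consecutive residues. This is the nerve of $\mathcal A_{n,d}$, which is homotopy equivalent to $S^1$ because $2d<n$. ∎

## 7. Proof of Theorem C

The function $\nu^*$ depends only on the nerve, since its constraints say that every facet of the nerve has weight at most $1$. Say that $w\ne v$ *dominates* $v$ if every facet of the nerve containing $v$ contains $w$. Moving the weight of $w$ to $v$ then preserves feasibility, so
$$\nu^*(\sigma\cup\{v,w\})=\nu^*(\sigma\cup\{v\})\quad\text{for all }\sigma.\tag{2}$$
For $x>1$, the link of $v$ in $K_{<x}$ is therefore a cone with apex $w$, and deleting $v$ preserves the homotopy type. For $x\le1$ the complex is $\{\emptyset\}$ before and after the deletion.

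Delete dominated arcs one at a time until none is left, and let $n$ be the number of remaining arcs. We show that their nerve is that of some $\mathcal A_{n,r}$. This is clear for $n=1$.

For $n\ge2$, shrink the arcs slightly so that all endpoints are distinct and the nerve is unchanged. No arc contains another. So the lifts can be listed as $(a_i,b_i)_{i\in\mathbb Z}$, with both sequences increasing and $a_{i+n}=a_i+1$.

Suppose $(a_i,a_{i+1})$ contains no right endpoint. A point of $(a_i,b_i)$ then either lies in $(a_{i+1},b_{i+1})$, or can be moved just past $a_{i+1}$ without leaving any lift. So arc $i+1$ dominates arc $i$, a contradiction.

By counting, each $(a_i,a_{i+1})$ contains exactly one right endpoint. Hence $b_i\in(a_{i+r},a_{i+r+1})$ for a constant $r$ with $0\le r<n$. The facets of the nerve are then the sets of $r+1$ consecutive indices, as for $\mathcal A_{n,r}$. This proves the first assertion.

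Every circular-arc graph can be represented by arcs in our sense, so the assertion about $BI_d(G)$ follows from Theorem B.

Suppose $TC_d(G)$ is not void and $w$ dominates $v$. By (2) and Lemma 1(c), the deletion of $v$ from $TC_d(G)$ is a cone with apex $w$. The link of $v$ is $TC_d(G-v)$. So $TC_d(G)$ is contractible if this link is void, and otherwise it is homotopy equivalent to the suspension of the link.

Induction reduces the claim to $C_n^r$. There the complex is void, or is given by Theorem A, or (for $r=0$) is a skeleton of a simplex. ∎

## 8. Proof of Theorem D

An integer $m\ge1$ is a gap exactly when $m/\lceil m\ell\rceil<x$. For a positive reduced fraction $q/p<x$, let $k$ be the largest integer with $k(p-q\ell)<1$. The solutions of $m/\lceil m\ell\rceil=q/p$ are $m=q,2q,\dots,kq$.

Call $q/p$ a wall if $k\ge1$. There are finitely many walls below $x$, and their values of $k$ sum to $\gamma=\gamma(\ell,x)$. Since $1$ is a gap, $\gamma\ge1$.

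For finite $W\subset\mathbb R/\mathbb Z$, consider the arcs $(w,w+\ell)$, $w\in W$. Their complex $K_{<x}$ is the induced subcomplex $K[W]$ of $K(\ell,x)$. By Lemma 2(c), their filtration below $x$ changes only at walls, and (1) holds at each wall.

A nonempty block $J_i(y)$ lies in the image of $[y_i,y_{i+1}-\ell]$. So if all blocks of a measure are nonempty, they lie in at most $kq$ closed arcs of total length at most $k(p-q\ell)$. They then miss an open arc of length at least
$$\frac{1-k(p-q\ell)}{kq}>0.$$
Hence, for all sufficiently dense $W$, there are no exceptional measures at any wall. By Lemma 4, all the maps $\delta$ are isomorphisms. Composing them gives
$$\widetilde H^{j}(\{\emptyset\})\xrightarrow{\ \cong\ }\widetilde H^{j+2\gamma}(K[W])\qquad\text{for all }j.\tag{3}$$

If $\gamma\ge2$, Lemma 7 now gives $K[W]\simeq S^{2\gamma-1}$. If $\gamma=1$, the only wall is $1$, and $\ell\le1/2$ because $2$ is not a gap. Then $K[W]$ is the nerve of a good cover of the circle, so $K[W]\simeq S^1$.

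By naturality of (3), for sufficiently dense $W\subseteq W'$ the inclusion $K[W]\subseteq K[W']$ induces an isomorphism in cohomology. Both complexes are homotopy equivalent to $S^{2\gamma-1}$, so the inclusion is a homotopy equivalence. Every compact subset of $K(\ell,x)$ lies in some $K[W']$. By Whitehead's theorem, $K[W]\hookrightarrow K(\ell,x)$ is a homotopy equivalence. This proves the first assertion.

For the second, the gap sets of $(\ell,x)$, $(\ell',x)$ and $(\ell',x')$ are nested, hence equal. So there is no wall for $\ell'$ in $[x,x')$, and $K(\ell',x)=K(\ell',x')$.

For each gap $m$, the interval $[m\ell,m/x]$ contains $m\ell'$ and no integer. So $\lceil m\ell\rceil=\lceil m\ell'\rceil$, and $\ell$ and $\ell'$ have the same walls below $x$, with the same values of $k$.

Choose $W$ sufficiently dense for both lengths. Naturality of (3) shows that the inclusion between the two induced subcomplexes on $W$ is a homotopy equivalence. Hence so is $K(\ell,x)\subseteq K(\ell',x)$. ∎

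## References

[A] M. Adamaszek, *Clique complexes and graph powers*, Israel J. Math. 196 (2013), 295–319.

[AA] M. Adamaszek, H. Adams, *The Vietoris–Rips complexes of a circle*, Pacific J. Math. 290 (2017), 1–40.

[A+] M. Adamaszek, H. Adams, F. Frick, C. Peterson, C. Previte-Johnson, *Nerve complexes of circular arcs*, Discrete Comput. Geom. 56 (2016), 251–273.

[AAM] M. Adamaszek, H. Adams, F. Motta, *Random cyclic dynamical systems*, Adv. in Appl. Math. 83 (2017), 1–23.

[AHJ] R. Aharoni, R. Holzman, Z. Jiang, *Rainbow fractional matchings*, Combinatorica 39 (2019), 1191–1202.

[B+] M. Bayer, M. Denker, M. Jelić Milutinović, R. Rowlands, S. Sundaram, L. Xue, *Total cut complexes of graphs*, Discrete Comput. Geom. 73 (2025), 500–527.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[C] A. Carnero Bravo, *Total cut complexes and their duals*, arXiv:2602.21427.

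[CSV] P. Chauhan, S. Shukla, K. Vinayak, *Total 2-cut complexes of powers of cycle graphs and Cartesian products of certain graphs*, arXiv:2512.04486.

[KK] S. Kallel, R. Karoui, *Symmetric joins and weighted barycenters*, Adv. Nonlinear Stud. 11 (2011), 117–143.

[KL] M. Kim, A. Lew, *Complexes of graphs with bounded independence number*, Israel J. Math. 249 (2022), 83–120.

[S+] Y. Shen et al., *Homotopy type of total cut complexes of squared cycle graphs*, arXiv:2510.22574.

[Sm] S. Smale, *A Vietoris mapping theorem for homotopy*, Proc. Amer. Math. Soc. 8 (1957), 604–610.
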